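\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem}
\allowdisplaybreaks

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\title{On the smallest Parameter of non-trivial Cameron--Liebler Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-trivial Cameron--Liebler line class of $\PG(3,q)$ has parameter at least $(3-2\sqrt2)(q^2+1)$. This improves Metsch's bound of order $q^{4/3}$ and settles the order of magnitude, since classes with parameter $(q+1)^2/3$ exist for infinitely many $q$. The proof works in every dimension: for $2\le k\le n-2$, a non-trivial Cameron--Liebler set of rank $k$ subspaces of $GF(q)^n$ contains more than a sixth of all rank $k$ subspaces. As an application we show that all Cameron--Liebler sets are trivial once $k$ or $n-k$ is at least $q^3$.
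\end{abstract}

\section{Introduction}
Section \ref{Sec_Notation} fixes the terminology. Section \ref{Sec_Results} describes the problem, the earlier work on it, our results and the method.

\subsection{Notation}\label{Sec_Notation}
Throughout, $q$ is a power of a prime $p$, the integers $k,m$ are at least $2$, and $V$ is a vector space of rank $n=k+m$ over $GF(q)$. A \emph{$j$-space} is a subspace of rank $j$. \emph{Points}, \emph{lines}, \emph{planes} and \emph{hyperplanes} have rank $1$, $2$, $3$ and $n-1$. We put $[j]:=\frac{q^j-1}{q-1}$ and write $\gauss{n}{k}$ for the number of $k$-spaces of $V$. The $k$-spaces on a point $P$ form the \emph{point-pencil} $F(P)$, and those in a hyperplane $H$ form the \emph{dual point-pencil} $F(H)$. Sets of either kind are called \emph{pencils}.

A set $\LL$ of $k$-spaces is a \emph{Cameron--Liebler set} if its characteristic function is a real linear combination of characteristic functions of point-pencils. For $(n,k)=(4,2)$ these are the \emph{Cameron--Liebler line classes} of $\PG(3,q)$. The characteristic functions are also known as Boolean degree $1$ functions; see \cite{BDD,FI} for equivalent definitions. The \emph{density} $\delta$ and the \emph{parameter} $x$ of $\LL$ are
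\[
\delta:=|\LL|\Big/\gauss{n}{k}\qquad\text{and}\qquad x:=|\LL|\Big/\gauss{n-1}{k-1}=\delta\,\frac{q^n-1}{q^k-1}.
\]
We call $\LL$ \emph{trivial} if $\LL$ or its complement is empty, a pencil, or a set $F(P)\cup F(H)$ with $P\not\le H$.

\subsection{Results and Strategy of Proof}\label{Sec_Results}
Cameron and Liebler \cite{CL} conjectured that all of their line classes in $\PG(3,q)$ are trivial. Drudge \cite{Drudge} disproved this for $q=3$, and Bruen and Drudge \cite{BD2} for all odd $q$. The known counterexamples are all large, which leads to the following problem.

\begin{Problem}\label{problem}
How small can the parameter of a non-trivial Cameron--Liebler set be? In particular, must it have order $q^2$ in $\PG(3,q)$?
\end{Problem}

In $\PG(3,q)$ the lower bound was raised from $\sqrt q$ \cite{BD1} to $q/2$ \cite{DHS} and then by Metsch to $q$ \cite{Metsch1} and to $q\sqrt[3]{q/2}-\frac23q$ \cite{Metsch2}, which is the best bound known to us. A congruence of Gavrilyuk and Metsch \cite{GMe} excludes many individual values above it. For higher rank, lower bounds appear in \cite{BDD,DMS,Ih1,Metsch3,RSV}. As bounds on the density, all of these lower bounds tend to zero when $q$ grows. Our main result gives an absolute constant.

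\begin{Theorem}\label{main1}
For every $q$ and all $2\le k\le n-2$, the density of a non-trivial Cameron--Liebler set of $k$-spaces of $GF(q)^n$ satisfies
\[
3-2\sqrt2\le\delta\le2\sqrt2-2.
\]
In particular, its parameter is larger than $\frac16q^{n-k}$.
\end{Theorem}

Together with the examples of \cite{FMRXZ}, this answers Problem \ref{problem} in $\PG(3,q)$ up to a factor smaller than two.

\begin{Theorem}\label{main2}
There is no Cameron--Liebler line class of $\PG(3,q)$ with
\[
2<x<(3-2\sqrt2)(q^2+1).
\]
The statement becomes false if $3-2\sqrt2=0.1715\ldots$ is replaced by a constant larger than $\frac13$.
\end{Theorem}

For $n\ge5$ it is conjectured that every Cameron--Liebler set is trivial. This is known for $q\le5$, see Filmus and Ihringer \cite{FI}, and Ihringer \cite{Ih2} proved it for $n\ge n_0(k,q)$, where $n_0$ comes from Ramsey theory for vector spaces. We obtain a polynomial threshold, and we show that in high rank any counterexample has density close to $\frac12$.

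\begin{Theorem}\label{main3}
Let $\LL$ be a non-trivial Cameron--Liebler set of $k$-spaces of $GF(q)^n$.
\begin{enumerate}[label=(\alph*)]
\item With $\mu:=\min\{k,n-k\}$ we have $|\delta-\frac12|\le\mu^{-1/2}+8q^{-\mu}$.
\item If $q\ge3$, then $\max\{k,n-k\}\le\frac{(q-1)^3}{p-1}+1$.
\end{enumerate}
\end{Theorem}

We do not prove the conjecture in the remaining range, nor do we find the best constant in Theorem \ref{main2}.

Our strategy resembles the way D'haeseleer, Metsch and Werner \cite{DMW} determine chromatic numbers of Kneser graphs, following \cite{HM,BBS}. Their argument rests on a gap: a maximal independent set either contains a pencil or stays below a certain size. (In general rank this gap was later established by Heering \cite{Heering}.) The average color class exceeds that size, so pencils must occur.

We work with the sets $\LL\cap F(Z)$, where $Z$ is a point or a hyperplane, in place of color classes. Roughly, our gap says that $\LL$ either contains $F(Z)$ or has density at most $\delta+\sqrt\delta$ in it. The plain average of these densities is $\delta$, which is of no use. But if each $Z$ is weighted by the square of its deviation from $\delta$, then the average becomes about $\frac12$. For small $\delta$ this forces a pencil inside $\LL$. We then remove the pencil and repeat, as in earlier non-existence proofs such as \cite{BDD,Metsch3}.

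Both the gap and the weighted average come from one quadratic identity, Proposition \ref{identity}. For $\PG(3,q)$ this identity is a reformulation of the quadratic equation for line patterns of Gavrilyuk and Mogilnykh \cite{GMo}, on which \cite{GMe} is based.

\section{Pencils and Cameron--Liebler sets}\label{Sec_Examples}
By \emph{duality} we mean replacing each subspace by its annihilator in $V^*$. This interchanges $k$ with $m$ and point-pencils with dual point-pencils, and it preserves density and triviality.

\begin{Example}[Trivial sets]\label{ExTrivial}
Counting the points of a $k$-space, and those among them that lie in a hyperplane $H$, gives
\[
\sum_P1_{F(P)}=[k]\qquad\text{and}\qquad\sum_{P\le H}1_{F(P)}=[k-1]+q^{k-1}1_{F(H)}.
\]
So the span of the functions $1_{F(P)}$ contains the constants and all $1_{F(H)}$. Hence the trivial sets are Cameron--Liebler sets. In $\PG(3,q)$ their parameters are $0,1,2,q^2-1,q^2$ and $q^2+1$.
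\end{Example}

\begin{Lemma}\label{closure}
\begin{enumerate}[label=(\alph*)]
\item If $\LL$ is a Cameron--Liebler set, then so are its complement, its dual, and $\LL\setminus F$ for every pencil $F\subseteq\LL$.
\item A union of mutually disjoint pencils is trivial.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) follows from Example \ref{ExTrivial}. Two point-pencils meet because $k\ge2$, two dual point-pencils meet because $m\ge2$, and $F(P)$ meets $F(H)$ if $P\le H$. This proves (b).
\end{proof}

\begin{Example}[Non-trivial line classes of $\PG(3,q)$]\label{ExNontrivial}
For every odd $q$ there is a Cameron--Liebler line class with $x=\frac12(q^2+1)$, by Bruen and Drudge \cite{BD2}. For every $q\equiv2\pmod3$ there is one with $x=\frac13(q+1)^2$, by Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ}.
\end{Example}

\begin{Remark}\label{sharp}
The densities in the second family tend to $\frac13$. Therefore Theorem \ref{main2} follows from the case $(n,k)=(4,2)$ of Theorem \ref{main1}.
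\end{Remark}

\section{Preliminaries}
Here we attach weights to points and hyperplanes and derive the quadratic identity. The section ends with a result of Chevalley--Warning type, which is used only for Theorem \ref{main3}~(b).

\begin{Notation}\label{notation}
Let $\LL$ be a Cameron--Liebler set with characteristic function $f$ and density $\delta$. Put $g:=f-\delta$, $\sigma:=\delta(1-\delta)$ and $\theta:=1-2\delta$. Expectations refer to a uniformly random $k$-space $K$. Thus $\EE g=0$ and $\EE g^2=\sigma$, and $f^2=f$ reads
\begin{equation}\label{boolean}
g^2=\sigma+\theta g.
\end{equation}
For a point or hyperplane $Z$, let $\EE_Z$ denote expectation conditioned on $K\in F(Z)$, and put $\omega(Z):=\EE_Zg$. So $\LL$ has density $\delta+\omega(Z)$ in $F(Z)$. For points $P$ and hyperplanes $H$ we use two rescalings of $\omega$:
\begin{align*}
w(P)&:=\frac{[n-1]}{q^{k-1}[m]}\,\omega(P),&\xi(P)&:=\alpha\,\omega(P),&\alpha&:=\frac{[n-1][m-1]}{[n-2][m]},\\
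w(H)&:=\frac{[n-1]}{q^{m-1}[k]}\,\omega(H),&\xi(H)&:=\beta\,\omega(H),&\beta&:=\frac{[n-1][k-1]}{[n-2][k]}.
\end{align*}
Finally, for a subspace $X$ put
\[
u(X):=\sum_{P\le X}w(P),\qquad S(X):=\sum_{P\le X}w(P)\xi(P),\qquad T(X):=\sum_{H\ge X}w(H)\xi(H).
\]
\end{Notation}

The definitions of $\omega$, $w$ and $\xi$ are invariant under duality, and duality interchanges $S$ and $T$. Since $[j-1]/[j]$ increases with $j$, we have $0<\alpha,\beta\le1$. Hence $\xi(Z)$, $\omega(Z)$ and $w(Z)$ have the same sign and satisfy
\begin{equation}\label{order}
|\xi(Z)|\le|\omega(Z)|\le|w(Z)|.
\end{equation}
In particular, every summand of $S$ and of $T$ is non-negative.

We shall use the following count repeatedly. If $K$ is uniform among the $k$-spaces of a $j$-space $X$, then a given point of $X$ lies in $K$ with probability $[k]/[j]$. Conditioned on this, a second given point of $X$ lies in $K$ with probability $[k-1]/[j-1]$.

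\begin{Lemma}\label{weights}
The following statements and their duals hold.
\begin{enumerate}[label=(\alph*)]
\item $u(V)=0$, and $u(K)=g(K)$ for every $k$-space $K$.
\item $u(H)=q^{m-1}w(H)$ and $\xi(H)=\frac{[k-1]}{[n-2]}u(H)$ for every hyperplane $H$.
\item If $P\le H$, then $\LL$ has density $\delta+\xi(P)+\xi(H)$ in $F(P)\cap F(H)$.
\item Every real function $\varphi$ on the points satisfies
\[
\EE\Big(g(K)\sum_{P\le K}\varphi(P)\Big)=\frac{[k]}{[n]}\sum_P\omega(P)\varphi(P).
\]
In particular, $\sigma=\frac{[k]}{[n]}\sum_Pw(P)\omega(P)$ and $\EE S(K)=\frac{[k]}{[n]}S(V)=\alpha\sigma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The definitions can be rewritten as
\begin{equation}\label{scalings}
\omega(P)=\Big(1-\frac{[k-1]}{[n-1]}\Big)w(P),\qquad\xi(P)=\Big(1-\frac{[k-1]}{[n-2]}\Big)w(P).
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item By Example \ref{ExTrivial} we can write $g(K)=\sum_{P\le K}c(P)$. From $\EE g=0$ we get $\sum_Pc(P)=0$. Hence $\omega(P)=c(P)-\frac{[k-1]}{[n-1]}c(P)$, and so $c=w$.
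\item By (a) we have $\omega(H)=\frac{[k]}{[n-1]}u(H)$. Both formulas follow.
\item The mean of $g$ on $F(P)\cap F(H)$ is $w(P)+\frac{[k-1]}{[n-2]}(u(H)-w(P))$. By \eqref{scalings} and (b) this equals $\xi(P)+\xi(H)$.
\item The first formula holds because $\EE(g\,1_{F(P)})=\frac{[k]}{[n]}\omega(P)$. Taking $\varphi=w$ gives the formula for $\sigma$, and multiplying it by $\alpha$ gives the last one.
\end{enumerate}
The dual statements follow from Lemma \ref{closure}~(a).
\end{proof}

\begin{Proposition}\label{identity}
Every $k$-space $K$ satisfies
\[
S(K)+T(K)=c+\theta f(K),\qquad\text{where }c:=(\alpha+\beta)\sigma-\theta\delta\le\delta.
\]
\end{Proposition}
\begin{proof}
Let $H$ be a hyperplane. Expanding $g(K)^2=u(K)^2$ and using \eqref{scalings} and Lemma \ref{weights}~(b), we find
\begin{align*}
\frac{[n-1]}{[k]}\,\EE_Hg^2
&=\sum_{P\le H}w(P)^2+\frac{[k-1]}{[n-2]}\Big(u(H)^2-\sum_{P\le H}w(P)^2\Big)\\
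&=S(H)+q^{m-1}w(H)\xi(H).
\end{align*}
By \eqref{boolean} we also have $\EE_Hg^2=\sigma+\theta\omega(H)$. Therefore
\[
S(H)+q^{m-1}w(H)\xi(H)=\frac{[n-1]}{[k]}\sigma+\theta q^{m-1}w(H).
\]
Sum this over the $[m]$ hyperplanes on a $k$-space $K$. A point of $K$ lies in all of them and any other point lies in $[m-1]$ of them, so $\sum_{H\ge K}S(H)=q^{m-1}S(K)+[m-1]S(V)$. The dual of Lemma \ref{weights}~(a) gives $\sum_{H\ge K}w(H)=g(K)$. It follows that $S(K)+T(K)-\theta g(K)$ does not depend on $K$.

By Lemma \ref{weights}~(d) and its dual, the expectation of this quantity is $(\alpha+\beta)\sigma$. This proves the identity, and $c\le2\sigma-\theta\delta=\delta$.
\end{proof}

In the next proof, the analysis of monomials is the one used for lifted codes in \cite{GKS}. The final count follows the Chevalley--Warning theorems modulo prime powers in \cite{AM,Wilson}.

\begin{Proposition}\label{chevalley}
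Let $a:V\to\ZZ/q\ZZ$ satisfy $\sum_{t\in GF(q)}a(v+ty)=-a(y)$ for all $v,y\in V$. Let $W$ be a subspace of rank larger than $(q-1)^3/(p-1)$. Then for every $v\in V$ there is a non-zero $y\in W$ such that $a(v+ty)=a(v)$ for all $t\in GF(q)$.
\end{Proposition}
\begin{proof}
Write $q=p^h$. Call a map $\varphi$ from $V$ to an abelian group \emph{balanced} if $\sum_t\varphi(v+ty)=0$ for all $v,y$. A \emph{difference operator} is a map $\Delta_z$ with $z\in V$, given by $\Delta_z\varphi(v)=\varphi(v+z)-\varphi(v)$. These operators preserve balanced maps.

First we show that a balanced $\varphi:V\to GF(p)$ is annihilated by every product of $q-1$ difference operators. In coordinates write $\varphi(v)=\sum_e\varphi_ev^e$ with $e\in\{0,\dots,q-1\}^n$ and $\varphi_e\in GF(q)$. In multi-index notation,
\[
0=\sum_t\varphi(v+ty)=-\sum_{e,d}\varphi_e\binom edv^{e-d}y^d,
\]
where the sum is over those $d\le e$ for which $|d|$ is a positive multiple of $q-1$. The monomials here are distinct and reduced, so all their coefficients vanish.

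Suppose that $\varphi_e\ne0$. Expanding the exponents in base $p$ writes $v^e$ as a product of $s$ factors $v_i^{p^j}$, where $s$ is the sum of all digits. If $s\ge q-1$, then some non-empty collection of these factors has degree divisible by $q-1$. Their product $v^d$ satisfies $\binom ed\not\equiv0\pmod p$ by Lucas' theorem, a contradiction. So $v^e$ is a product of at most $q-2$ additive maps, and $q-1$ difference operators annihilate it.

Next, $q-1$ difference operators send a balanced map into $\ZZ/p^i\ZZ$ to a balanced map into $p\ZZ/p^i\ZZ\cong\ZZ/p^{i-1}\ZZ$. Every $\Delta_za$ is balanced. Hence $a$ is annihilated by every product of $D+1$ difference operators, where $D:=h(q-1)$.

Finally, fix $v$ and a $GF(p)$-basis $b_1,\dots,b_N$ of $W$. By hypothesis $N(p-1)>h(q-1)^3$. For $t\ne0$, Newton's interpolation formula provides a polynomial $A_t(\lambda)=\sum_{|\nu|\le D}c_{t,\nu}\binom\lambda\nu$ with integers $c_{t,\nu}\ge0$ such that
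\[
A_t(\lambda)\equiv a\Big(v+t\sum_i\lambda_ib_i\Big)-a(v)\pmod q\qquad\text{for all }\lambda\in\ZZ_{\ge0}^N.
\]
Put $B:=\prod_{t\ne0}\binom{A_t+q-1}{q-1}$. By Lucas' theorem, $B(\lambda)$ is $1$ modulo $p$ if $q$ divides all $A_t(\lambda)$, and it is $0$ modulo $p$ otherwise.

The polynomial $B$ is integer-valued and has degree at most $(q-1)^2D<N(p-1)$. So it is an integer combination of polynomials $\binom\lambda\nu$ in each of which some $\nu_i$ is less than $p-1$. The sum of such a polynomial over $\{0,\dots,p-1\}^N$ is $\prod_i\binom p{\nu_i+1}\equiv0\pmod p$. Thus $p$ divides the number of $y\in W$ with $a(v+ty)=a(v)$ for all $t$. As $y=0$ is one of them, there is another.
\end{proof}

\section{The density of a Cameron--Liebler set}
Theorem \ref{main1} will be deduced from the following statement, which also says where a pencil is to be found.

\begin{Theorem}\label{pencil}
Let $\LL$ be a Cameron--Liebler set with $0<\delta<3-2\sqrt2$. If $\xi$ attains its maximum over all points and hyperplanes at $Z$, then $F(Z)\subseteq\LL$.
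\end{Theorem}

The proof occupies Lemmas \ref{average} to \ref{cubic}. By duality we may assume that $Z$ is a point.

\subsection{The weighted average}
Whenever $0<\delta<1$, define
\[
\rho(P):=\frac{[k]}{[n]\sigma}w(P)\omega(P)\qquad\text{and}\qquad\rho(H):=\frac{[m]}{[n]\sigma}w(H)\omega(H).
\]
By Lemma \ref{weights}~(d) and its dual, these are probability distributions on the points and on the hyperplanes, respectively.

\begin{Lemma}\label{average}
If $0<\delta<1$, then $\sum_P\rho(P)\xi(P)+\sum_H\rho(H)\xi(H)=\theta$. In particular, the maximum of $\xi$ is at least $\theta/2$.
\end{Lemma}
\begin{proof}
Multiply the identity of Proposition \ref{identity} by $g(K)$ and take expectations. Since $\EE g=0$ and $\EE(gf)=\sigma$, we obtain $\EE(gS)+\EE(gT)=\theta\sigma$. Lemma \ref{weights}~(d) with $\varphi=w\xi$ gives $\EE(gS)=\sigma\sum_P\rho(P)\xi(P)$. Dually, $\EE(gT)=\sigma\sum_H\rho(H)\xi(H)$.
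\end{proof}

\subsection{The proof of the theorem}
\begin{Notation}
In Lemmas \ref{gap} to \ref{cubic} we suppose that $0<\delta<3-2\sqrt2$, that $\xi$ attains its maximum $M$ at the point $P$, and that $F(P)\not\subseteq\LL$. With $c$ as in Proposition \ref{identity} we put
\[
r:=c-M\omega(P).
\]
Lemma \ref{average} and \eqref{order} give $w(P)\ge\omega(P)\ge M\ge\theta/2>0$.
\end{Notation}

\begin{Lemma}\label{gap}
Every $K\in F(P)\setminus\LL$ satisfies $T(K)\le r$. Moreover,
\[
0\le r\le\delta-M^2\qquad\text{and}\qquad1-\delta-2M>0.
\]
\end{Lemma}
\begin{proof}
For such a $K$ we have $S(K)+T(K)=c$ and $S(K)\ge w(P)\xi(P)\ge M\omega(P)$. Hence $0\le T(K)\le r$. At least one such $K$ exists, so $r\ge0$. From $c\le\delta$ and $\omega(P)\ge M$ we get $r\le\delta-M^2$. Consequently $M\le\sqrt\delta<\sqrt2-1$, and $\delta+2M<(3-2\sqrt2)+2(\sqrt2-1)=1$.
\end{proof}

The inequalities $\frac12-\delta\le M\le\sqrt\delta$ are already contradictory for $\delta<1-\frac12\sqrt3=0.1339\ldots$. To reach the stated constant we also take the hyperplanes on $P$ into account.

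\begin{Lemma}\label{Tlarge}
We have $\EE_PT(K)\ge r+\theta M-\delta^2$.
\end{Lemma}
\begin{proof}
Using \eqref{scalings}, the inequality $\frac{[k-1]}{[n-1]}\le\frac{[k]}{[n]}$ and Lemma \ref{weights}~(d), we find
\begin{align*}
\EE_PS(K)&=w(P)M+\frac{[k-1]}{[n-1]}\big(S(V)-w(P)M\big)\\
&=M\omega(P)+\frac{[k-1]}{[n-1]}S(V)\le M\omega(P)+\sigma.
\end{align*}
Now Proposition \ref{identity} gives
\[
\EE_PT(K)=c+\theta(\delta+\omega(P))-\EE_PS(K)\ge r+\theta M+\theta\delta-\sigma,
\]
and $\theta\delta-\sigma=-\delta^2$.
\end{proof}

\begin{Lemma}\label{cubic}
We have $M(\theta-M)^2\le\delta^2(1-\delta)$.
\end{Lemma}
\begin{proof}
We estimate $\EE_P((1-f)T)$ in two ways. By Lemma \ref{gap},
\[
\EE_P((1-f)T)\le r(1-\delta-\omega(P))\le r(1-\delta-M).
\]
On the other hand, Lemma \ref{weights}~(c) and $\xi(H)\le M$ show that
\begin{align*}
\EE_P((1-f)T)&=\sum_{H\ge P}w(H)\xi(H)\frac{|F(P)\cap F(H)|}{|F(P)|}\big(1-\delta-M-\xi(H)\big)\\
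&\ge(1-\delta-2M)\,\EE_PT(K).
\end{align*}
The factor $1-\delta-2M$ is positive, so we may insert Lemma \ref{Tlarge}. Collecting the terms with $r$ yields
\[
(1-\delta-2M)(\theta M-\delta^2)\le rM\le M(\delta-M^2).
\]
With $\theta=1-2\delta$, the first expression minus the last equals $M(\theta-M)^2-\delta^2(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Suppose that $F(P)\not\subseteq\LL$. Put $\gamma:=\sqrt2-1$, so that $\delta<\gamma^2$. We have
\[
1-\gamma^2=2\gamma\qquad\text{and}\qquad\theta-\gamma>1-2\gamma^2-\gamma=\sqrt2\,\gamma^2.
\]
By Lemmas \ref{average} and \ref{gap}, $\theta/2\le M<\gamma<\theta$. The function $t\mapsto t(\theta-t)^2$ decreases on $[\theta/3,\theta]$, and $t\mapsto t^2(1-t)$ increases on $[0,\frac23]$. Therefore
\[
M(\theta-M)^2>\gamma(\theta-\gamma)^2>2\gamma^5=\gamma^4(1-\gamma^2)>\delta^2(1-\delta).
\]
This contradicts Lemma \ref{cubic}.
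\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\LL$ be a Cameron--Liebler set with $\delta<3-2\sqrt2$. If it is not empty, then it contains a pencil by Theorem \ref{pencil}. By Lemma \ref{closure}~(a), deleting this pencil leaves a Cameron--Liebler set of smaller density. By induction $\LL$ is a disjoint union of pencils, and so it is trivial by Lemma \ref{closure}~(b). The upper bound follows by passing to the complement. Finally, $3-2\sqrt2>\frac16$ and $[n]/[k]>q^{n-k}$.
\end{proof}

By Remark \ref{sharp}, Theorem \ref{main2} is proved as well.

\subsection{Spaces of large rank}
By Theorem \ref{main1}, every non-trivial Cameron--Liebler set satisfies
\begin{equation}\label{variance}
\sigma\ge(3-2\sqrt2)(2\sqrt2-2)=10\sqrt2-14>\frac9{64}.
\end{equation}
We show that this fails in large rank, starting with sets of lines.

\begin{Lemma}\label{lines}
If $q\ge3$, $k=2$ and $m\ge\frac{(q-1)^3}{p-1}+2$, then every Cameron--Liebler set has $\sigma<\frac18$.
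\end{Lemma}
\begin{proof}
For a point $P$ of a plane $\pi$, the number of lines of $\LL$ on $P$ in $\pi$ is $(q+1)\delta+qw(P)+u(\pi)$. Comparing two points $P,Q$ of $\pi$, and noting that the line $PQ$ cancels, we see that $q(w(P)-w(Q))$ is an integer of absolute value at most $q$. If $w(P)-w(Q)=1$, then we see moreover that, apart from $PQ$, all lines on $P$ lie in $\LL$ and no line on $Q$ does.

We claim that there is a line $E$ such that $|w(P)-w(Q)|<1$ for all points $P,Q$ off $E$. Otherwise the maximum and the minimum of $w$ on points differ by $1$, and neither the points of maximal weight nor those of minimal weight are contained in a line. Choose $P$ of maximal and $Q$ of minimal weight. Then choose $P'$ of maximal and $Q'$ of minimal weight off the line $PQ$. The pair $P,Q'$ shows that $PQ\in\LL$, and the pair $P',Q$ shows that $PQ\notin\LL$. This proves the claim.

Fix a point $P_0$. The integers $q(w(P)-w(P_0))$ have sum $qf(\ell)-e$ on a line $\ell$, where $e$ is independent of $\ell$ and is necessarily an integer. Put
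\[
a(P):=q(w(P)-w(P_0))+e\bmod q.
\]
Then $a$ has sum zero on every line, and for points off $E$ the value $a(P)$ determines $w(P)$. Define $a$ on vectors by $a(v):=a(\langle v\rangle)$ and $a(0):=0$. Then $\sum_ta(v+ty)=-a(y)$ for all $v,y$. Indeed, for independent $v,y$ this is the condition on the line $\langle v,y\rangle$. For $y\ne0$ and $v\in\langle y\rangle$ the sum is $(q-1)a(y)$, and for $y=0$ it is $qa(v)=0$.

Let $P=\langle v\rangle$ be a point off $E$ and let $W$ be a complement of $E+P$. Its rank is $m-1$, so Proposition \ref{chevalley} provides a non-zero $y\in W$ with $a(v+ty)=a(v)$ for all $t$. Then $a(y)=-qa(v)=0$. The line $\ell:=\langle v,y\rangle$ is skew to $E$. Hence
\[
f(\ell)-\delta=qw(P)+w_0,
\]
where $w_0$ is the common weight of the points off $E$ at which $a$ vanishes.

So the weights of the points off $E$ lie in a set of two numbers at distance $1/q$. Let $z$ be their midpoint. The points of $E$ satisfy $(w(P)-z)^2\le(1+\frac1{2q})^2<2$. Using Lemma \ref{weights}~(d), \eqref{order} and $\sum_Pw(P)=0$, we conclude that
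\[
\sigma\le\frac{q+1}{[n]}\sum_Pw(P)^2\le\frac{q+1}{[n]}\sum_P(w(P)-z)^2\le\frac{q+1}{4q^2}+\frac{2(q+1)^2}{[n]}.
\]
As $q\ge3$ and $n\ge(q-1)^2+4\ge8$, this is at most $\frac19+\frac{32}{3280}<\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) By \eqref{order} and Proposition \ref{identity}, every $k$-space $K$ satisfies
\[
\sum_{P\le K}\xi(P)^2\le S(K)\le\max\{\delta,1-\delta\}\le1.
\]
Any $k$ points lie in a common $k$-space. So fewer than $k$ points have $|\xi(P)|>k^{-1/2}$, and they lie in one $k$-space $K_0$. By $|\omega|\le1$ and \eqref{variance}, their contribution to $\sum_P\rho(P)|\xi(P)|$ is at most $\frac{[k]}{[n]\sigma}S(K_0)\le8q^{-m}$. Together with the dual estimate, Lemma \ref{average} gives
\[
|1-2\delta|\le k^{-1/2}+8q^{-m}+m^{-1/2}+8q^{-k},
\]
which implies (a).

(b) Suppose that the bound fails. By duality we may assume that $m\ge\frac{(q-1)^3}{p-1}+2$. For $k=2$, Lemma \ref{lines} contradicts \eqref{variance}, so let $k\ge3$. For a $(k-2)$-space $Y$ and a $k$-space $K\ge Y$ we have
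\[
f(K)=\delta+u(Y)+\sum_R\big(u(R)-u(Y)\big),
\]
where $R$ runs over the $(k-1)$-spaces between $Y$ and $K$. Hence $\LL$ induces a Cameron--Liebler set of lines in $V/Y$. Its density $\delta_Y$ satisfies $\delta_Y(1-\delta_Y)<\frac18$ by Lemma \ref{lines}.

A point outside $Y$ lies in a random $k$-space on $Y$ with probability $[2]/[m+2]$. Since $u(V)=0$, it follows that $\delta_Y-\delta=\frac{q^2[m]}{[m+2]}u(Y)$. Also, a uniformly random $j$-space $X$ satisfies
\[
\EE\,u(X)^2=\frac{[j]}{[n]}\Big(1-\frac{[j-1]}{[n-1]}\Big)\sum_Pw(P)^2=\frac{q^{j-1}[j][n-j]}{[n][n-1]}\sum_Pw(P)^2.
\]
For $j=k$ this equals $\sigma$. Comparing with $j=k-2$, we get for uniformly random $Y$ that
\[
\EE(\delta_Y-\delta)^2=\frac{q^2[k-2][m]}{[k][m+2]}\,\sigma\le\frac{\sigma}{q^2}\le\frac\sigma9.
\]
Thus $\sigma=\EE\big(\delta_Y(1-\delta_Y)\big)+\EE(\delta_Y-\delta)^2<\frac18+\frac\sigma9$. This means $\sigma<\frac9{64}$, which contradicts \eqref{variance}.
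\end{proof}

\end{document}
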